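\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in
\advance\evensidemargin by -.6in

\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}[cor]{Lemma}
\newtheorem{prop}[cor]{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[cor]{Definition}
\newtheorem*{rem}{Remarks}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bu}{\mathbf{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ze}{{\bar 0}}
\newcommand{\un}{{\bar 1}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\sems}{\mathrm{ss}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ad}{ad}
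\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Block decomposition for equivariant map superalgebras]{The block decomposition of finite--dimensional representations of equivariant map superalgebras in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{abstract}
Let $L$ be a Lie algebra or Lie superalgebra over an algebraically closed field of any characteristic. Suppose that $L$ is an algebra over a commutative noetherian algebra $R$, and that as an $R$--module it is finitely generated with no nonzero finite--dimensional submodule. We define and compute an abelian group $\Xi(L)$ of spectral characters, and prove that it parametrizes the blocks of finite--dimensional representations of $L$. This applies to twisted loop algebras and equivariant map algebras with an arbitrary finite--dimensional Lie superalgebra as target and an arbitrary finite group of symmetries. In characteristic zero we also determine the blocks of every Lie algebra, without further hypotheses.

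\section*{Introduction}

The finite--dimensional representations of a loop algebra are not completely reducible, and a first step in understanding them is to find their blocks. For a simple complex Lie algebra $\lie g$ with weight lattice $P$ and root lattice $Q$, Chari and Moura \cite{CM} labelled the blocks of $\lie g\otimes\mathbb C[t^{\pm1}]$ by \textit{spectral characters}, which are the finitely supported functions $\mathbb C^\times\to P/Q$. Senesi \cite{Se} treated the loop algebra twisted by a diagram automorphism, where the labels are equivalence classes of such functions. Both proofs rely on Weyl modules.

Cohomological methods have since taken these results further. Kodera \cite{Ko} treated generalized current algebras. Neher and Savage \cite{NS} treated equivariant map algebras $(\lie g\otimes A)^\Gamma$, with $\lie g$ reductive and in characteristic zero, under a locality hypothesis. Auger and Lau \cite{AL} removed that hypothesis and allowed all twisted current algebras. The last two papers reduce the classification to a local problem at each point. They solve the local problem in terms of weight lattices for several families, including multiloop algebras, generalized Onsager algebras and twisted forms. For Lie superalgebras, Calixto and Macedo \cite{CaM1,CaM2} described the blocks of the untwisted algebras $\lie g\otimes A$ with $\lie g$ classical over $\mathbb C$. For finite--dimensional Lie algebras, Barnes \cite{Ba} studied blocks in general and classified them in the supersoluble case in characteristic zero. In positive characteristic, Chaffe and Topley \cite{CT} found the blocks of restricted representations of truncated current algebras of reductive type.

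Here we solve the problem with no assumption on the target $\lie g$, on the finite group $\Gamma$, or on the characteristic. Theorem \ref{main} states that the blocks of any Lie superalgebra $L$ \textit{of current type} (Definition \ref{current}) are parametrized by an abelian group $\Xi(L)$, which is read off from the adjoint representation. The algebra $(\lie g\otimes A)^\Gamma$ is of current type whenever $\operatorname{Spec}A$ is of finite type and has no isolated or embedded closed points. To the best of our knowledge, each of the following special cases is new.
\begin{enumerate}
\item In characteristic zero we list the blocks of the twisted loop superalgebras of all finite--dimensional simple Lie superalgebras, including the strange and Cartan series.
\item In positive characteristic, two simple modules for a twisted or untwisted loop algebra of a simple restricted Lie (super)algebra lie in one block exactly when their $p$--characters agree.
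\item For every faithful action of a finite group on an irreducible affine variety of positive dimension in characteristic zero, we give a closed formula for the blocks of $(\lie g\otimes A)^\Gamma$. When $\lie g$ is a semisimple Lie algebra, the contribution of a point $x$ is the group of integral weights of $\lie g^{\Gamma_x}$ modulo the weights of $\lie g$. It does not depend on the geometry at $x$.
\end{enumerate}
The same method gives Theorem \ref{second}, which determines the blocks of an arbitrary Lie algebra in characteristic zero. In particular it applies to all the algebras of \cite{Ko,NS,AL}.

We use no Weyl modules and compute no extension groups. In the super and modular cases we do not need to know the simple modules. The main step is to prove that tensoring with a finite--dimensional quotient of the adjoint representation preserves every block.

Section 1 introduces the algebras of current type and studies the tensor category generated by an adjoint representation. Section 2 defines $\Xi(L)$ and computes it for the examples above. Section 3 states and proves the two theorems.

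\section{The algebras of current type and the categories $\cA(\lie a)$}

\subsection{Preliminaries}\label{prelim}
We work over an algebraically closed field $\kk$ of characteristic $p\ge0$, and write $\Z_n=\Z/n\Z$. Lie algebras are regarded as Lie superalgebras $L=L_\ze\oplus L_\un$ with $L_\un=0$. If $p=2$ we consider only Lie algebras and their ordinary modules. If $p=3$ we require $[x,[x,x]]=0$ for odd $x$. The PBW theorem then holds for the enveloping algebra $\bu(L)$.

Ideals, modules and submodules of $L$ are $\Z_2$--graded, homomorphisms are even, and $\Pi$ is the change of parity. An ideal is \textit{cofinite} if it has finite codimension. We write $\cF(L)$ for the category of finite--dimensional $L$--modules. Apart from adjoint modules and their submodules, all representations considered are finite--dimensional. A \textit{constituent} is a composition factor. We disregard parity when speaking of $L_\ze$--constituents.

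Two standard facts will be used. First, any two constituents of an indecomposable module are joined by a chain of simple modules in which neighbours have a non--split extension, in one order or the other. Second, let $V$ be simple and let $B$ be the image of $\bu(L)$ in $\End(V)$. The graded Wedderburn theorem \cite[Chapter 12]{Kl} gives
\begin{equation}\label{burnside}
\End(V)=B\qquad\text{or}\qquad \End(V)=B\oplus B\tau,
\end{equation}
where $\tau$ is an invertible odd operator supercommuting with $B$.

\subsection{Representations of a finite--dimensional Lie algebra}\label{fdlie}
Let $\lie e$ be a finite--dimensional Lie algebra, and put $\lie e^\ab=\lie e/[\lie e,\lie e]$.

Suppose first that $p=0$. Let $\lie e^\sems=\lie e/\rad\lie e$. Denote its weight lattice, dominant weights and root lattice by $P$, $P^+$ and $Q$, and set $\Omega(\lie e^\sems)=P/Q$. For $\lambda\in P^+$, let $V(\lambda)$ be the simple module of highest weight $\lambda$.

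\begin{prop}\label{zerofacts} Let $p=0$.
\begin{enumerate}
\item[(i)] Each simple $\lie e$--module is isomorphic to $\kk_\theta\otimes V(\lambda)$ for a unique pair $\theta\in(\lie e^\ab)^*$, $\lambda\in P^+$. In particular $\rad\lie e$ acts on it by scalars.
\item[(ii)] If $\lambda\in P^+\cap Q$, then $V(\lambda)$ is a constituent of a tensor power of $\lie e^\sems$.
\end{enumerate}
\end{prop}

Part (i) holds because $[\lie e,\lie e]\cap\rad\lie e$ annihilates all simple modules \cite[Ch.~I, \S5.3]{Bour}. Part (ii) follows by applying \cite[Proposition 1.2]{CM} to each simple factor.

Now suppose that $p>0$. Let $\widehat{\lie e}\subseteq\bu(\lie e)$ be the span of the elements $x^{p^j}$ with $x\in\lie e$ and $j\ge0$. This is a restricted Lie algebra consisting of primitive elements. If $\{x_i\}$ is a basis of $\lie e$, then $\{x_i^{p^j}\}$ is a basis of $\widehat{\lie e}$, and the restricted enveloping algebra $\mathbf u(\widehat{\lie e})$ equals $\bu(\lie e)$; see \cite[\S2.5]{SF}. We also need a known form of Burnside's theorem (see \cite{PQ}).

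\begin{prop}\label{pfacts}
Let $X$ be a faithful restricted module for a finite--dimensional restricted Lie algebra $\lie k$. Then each simple restricted $\lie k$--module is a constituent of some $X^{\otimes n}$, $n\geq 0$.
\end{prop}
\begin{proof}
The common annihilator $K$ of the $X^{\otimes n}$ is a coideal of the connected coalgebra $\mathbf u(\lie k)$. It meets the space $\lie k$ of primitive elements trivially, so $K=0$ by \cite[Lemma 5.3.3]{Mo}. Hence a finite sum of tensor powers of $X$ is faithful for the finite--dimensional algebra $\mathbf u(\lie k)$. Such a module has every simple module as a constituent.
\end{proof}

\subsection{The algebras of current type}

\begin{defn}\label{current}
Let $R$ be a commutative noetherian $\kk$--algebra. A Lie superalgebra $L$ over $R$ is \textit{of current type} if it is finitely generated as an $R$--module and has no nonzero $R$--submodule of finite dimension over $\kk$.
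\end{defn}

Ideals and representations of such an $L$ are always taken over $\kk$; they need not be compatible with $R$.

For the main example, let $\lie g$ be a finite--dimensional Lie superalgebra. Let $A$ be a finitely generated commutative algebra with no nonzero finite--dimensional ideal, for instance a domain other than $\kk$. Let a finite group $\Gamma$ act on both by automorphisms. Then the \textit{equivariant map superalgebra} $L=(\lie g\otimes A)^\Gamma$ is of current type over $R=A^\Gamma$. Indeed, by Noether's theorem $R$ is noetherian and $A$ is a finitely generated $R$--module, hence so is $L$. A finite--dimensional $R$--submodule of $L$ generates a finite--dimensional $A$--submodule of $\lie g\otimes A$, and is therefore zero.

The same argument covers semilinear actions of $\Gamma$ on $\lie g\otimes A$, as in \cite{AL}. Also, every $R$--subalgebra of an algebra of current type is of current type.

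If $J$ is a cofinite ideal of $R$, then each $J^nL$ is a cofinite ideal of $L$. Part (iii) of the next lemma says that the constituents of $L/JL$ reappear inside $JL$ as abelian chief factors.

\begin{lem}\label{ideals} Let $L$ be of current type over $R$.
\begin{enumerate}
\item[(i)] For each cofinite ideal $I$ of $L$ there is a cofinite ideal $J$ of $R$ with $[JL,L]=J[L,L]\subseteq I$.
\item[(ii)] If $J$ is cofinite, the $L$--module $L/JL$ has a filtration whose factors are quotients of modules $L/\lie mL$, with $\lie m\supseteq J$ maximal.
\item[(iii)] If $J$ is cofinite, each constituent of $L/JL$ is isomorphic to $I/I'$ for some cofinite ideals $I'\subseteq I\subseteq JL$ of $L$ with $[I,I]\subseteq I'$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The space $Z=\{z\in L:[z,L]\subseteq I\}$ contains $I$. It is an $R$--submodule, since $[rz,y]=[z,ry]$. Take $J=\Ann_R(L/Z)$.

(ii) Choose ideals $R=J_0\supset\dots\supset J_n=J$ with $J_i/J_{i+1}\cong R/\lie m_i$ simple. Multiplication by an element of $J_i\setminus J_{i+1}$ is an $L$--module map from $L/\lie m_iL$ onto $J_iL/J_{i+1}L$.

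(iii) If $J$ were contained in an associated prime $\lie p$ of $L$, then $R/\lie p$ would be a finite--dimensional submodule of $L$. By prime avoidance, some $f\in J$ therefore acts injectively on $L$. Thus $L/JL\cong fL/JfL$ as $L$--modules. By the Artin--Rees lemma, $fL\cap J^nL\subseteq JfL$ for large $n$. Hence $L/JL$ is a quotient of the submodule $fL/(fL\cap J^nL)$ of $JL/J^nL$. Each constituent of $L/JL$ is then isomorphic to some $I/I'$ with $J^{i+1}L\subseteq I'\subseteq I\subseteq J^iL$ and $i\ge1$. Finally, $[I,I]\subseteq J^{2i}L\subseteq I'$.
\end{proof}

\subsection{The category $\cA(\lie a)$}
From now on $\lie a$ denotes a finite--dimensional Lie superalgebra.

\begin{defn}
A class of modules is \textit{closed} if it contains the trivial module $\kk$ and is stable under $\Pi$, subquotients, extensions, tensor products and duals. Let $\cA(\lie a)$ be the smallest closed class of $\lie a$--modules that contains the adjoint module.
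\end{defn}

This class plays the role of the adjoint subcategory of Gelaki and Nikshych \cite{GN}. The evaluation map is used in the next proof as it is in \cite[Theorems 1.6 and 2.6]{Ba}.

\begin{lem}\label{endo}
If $M$ is an indecomposable $\lie a$--module, then $M\otimes M^*\in\cA(\lie a)$.
\end{lem}
\begin{proof}
For any module $E$, let $B(E)$ be the image of $\bu(\lie a)$ in $\End(E)\cong E\otimes E^*$. It is a submodule, and it is a quotient of $\bigoplus_{i\le n}\lie a^{\otimes i}$ for some $n$. So $B(E)\in\cA(\lie a)$. By (\ref{burnside}), it follows that $V\otimes V^*\in\cA(\lie a)$ for every simple $V$.

For simple $V$ and $W$, write $V\approx W$ if $W\otimes V^*\in\cA(\lie a)$. We have just seen that this relation is reflexive. It is symmetric by duality. It is transitive because $X\otimes V^*$ is a quotient of $(X\otimes W^*)\otimes(W\otimes V^*)$.

Let $0\to W\to E\to V\to0$ be non--split. Put $B=B(E)$, and let $B_+$ be the ideal of elements of $B$ that annihilate $V\oplus W$. If $B_+=0$, then $B$ embeds in $\End(V)\oplus\End(W)$ and is a semisimple left $B$--module, which would make $E$ semisimple. So $B_+$ is a nonzero $\lie a$--submodule of $\Hom_\kk(V,W)$, and evaluation $B_+\otimes V\to W$ is onto. Then $W\otimes V^*$ is a quotient of $B_+\otimes V\otimes V^*\in\cA(\lie a)$, and $V\approx W$.

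Consequently $V\approx W$ for any two constituents of $M$. The module $M\otimes M^*$ has a filtration by the corresponding modules $W\otimes V^*$, and the lemma follows.
\end{proof}

The next lemma reduces questions about $\cA(\lie a)$ to the even part of $\lie a$. We write $\Ind N=\bu(\lie a)\otimes_{\bu(\lie a_\ze)}N$. This functor is exact and preserves finite dimensionality.

\begin{lem}\label{even}\mbox{}
\begin{enumerate}
\item[(i)] The module $D=\Ind\kk$ lies in $\cA(\lie a)$.
\item[(ii)] Let $M$ be an $\lie a$--module. If each $\lie a_\ze$--constituent of $M$ is an $\lie a_\ze$--constituent of some member of $\cA(\lie a)$, then $M\in\cA(\lie a)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $d=\dim\lie a_\un$. We may assume that $d>0$, so that $p\neq2$. The left ideal $\bu(\lie a)\lie a_\ze$ is a coideal. Hence $C=D^*$ is a superalgebra whose multiplication is an $\lie a$--module map. By the PBW theorem, $C$ is an exterior algebra on $d$ generators, with augmentation $f\mapsto f(1)$. Left multiplication $\mu_f$ by $f\in C$ therefore has ordinary trace $2^df(1)$.

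Write $C=\bigoplus_iC_i$ with each $C_i$ an indecomposable $\lie a$--module. Sending $f$ to the diagonal blocks of $\mu_f$ defines an $\lie a$--module map
\[ \phi:C\longrightarrow\bigoplus_i\End(C_i). \]
If $\phi(f)=0$, then $\mu_f$ has trace zero, so $f(1)=0$. Thus the submodule $\ker\phi$ of $D^*$ vanishes on the generator $1$ of $D$, and must be zero. By Lemma \ref{endo}, $C\in\cA(\lie a)$, and so $D\in\cA(\lie a)$.

(ii) Let $N$ be an $\lie a_\ze$--constituent of $X\in\cA(\lie a)$. Up to parity, $\Ind N$ is a subquotient of $\Ind X\cong D\otimes X$, so it lies in $\cA(\lie a)$. By exactness $\Ind M\in\cA(\lie a)$, and $M$ is a quotient of $\Ind M$.
\end{proof}

\section{The groups $\Xi(\lie a)$ and $\Xi(L)$}

\subsection{The group $\Xi(\lie a)$}
We define an abelian group $\Xi(\lie a)$, together with an element $\chi_N\in\Xi(\lie a)$ for each simple $\lie a_\ze$--module $N$.

\begin{defn}\mbox{}
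\begin{enumerate}
\item[(i)] Let $p=0$. Put
\[ \Lambda(\lie a)=(\lie a_\ze^\ab)^*\oplus\Omega(\lie a_\ze^\sems), \]
and for $N=\kk_\theta\otimes V(\lambda)$ let $c(N)=(\theta,\lambda+Q)\in\Lambda(\lie a)$. Let $\Delta(\lie a)$ be the subgroup generated by the $c(N)$, as $N$ runs over the $\lie a_\ze$--constituents of $\lie a$. We set $\Xi(\lie a)=\Lambda(\lie a)/\Delta(\lie a)$ and $\chi_N=c(N)+\Delta(\lie a)$.
\item[(ii)] Let $p>0$. Let $\lie z(\lie a)$ be the kernel of the adjoint action of $\widehat{\lie a_\ze}$ on $\lie a$. It is a central restricted ideal of finite codimension. We set
\[ \Xi(\lie a)=\{\xi\in\lie z(\lie a)^*:\xi(z^p)=\xi(z)^p\text{ for all }z\in\lie z(\lie a)\}, \]
and let $\chi_N$ be the character by which $\lie z(\lie a)$ acts on $N$.
\end{enumerate}
\end{defn}

\begin{lem}\label{chi} Let $N$ and $N'$ be simple $\lie a_\ze$--modules.
\begin{enumerate}
\item[(i)] We have $\chi_{N^*}=-\chi_N$, and $\chi_{N''}=\chi_N+\chi_{N'}$ for each constituent $N''$ of $N\otimes N'$.
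\item[(ii)] Each element of $\Xi(\lie a)$ is of the form $\chi_N$.
\item[(iii)] If $\chi_N=0$, then $N$ is an $\lie a_\ze$--constituent of a member of $\cA(\lie a)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $p=0$. The weights of $V(\lambda)$ lie in $\lambda+Q$, and each coset of $Q$ in $P$ contains a dominant weight. So (i) and (ii) hold already for $c$.

It follows that the classes $c(N')$ of the $\lie a_\ze$--constituents of members of $\cA(\lie a)$ form a group containing $\Delta(\lie a)$. If $\chi_N=0$, we can therefore choose $X\in\cA(\lie a)$ and an $\lie a_\ze$--constituent $N'$ of $X$ with $c(N')=c(N)$. Every constituent of $N\otimes N'^*$ is then some $V(\lambda)$ with $\lambda\in Q$. Since $N$ is a quotient of $(N\otimes N'^*)\otimes N'$, it is a constituent of one such $V(\lambda)\otimes N'$. By Proposition \ref{zerofacts}(ii), $N$ is an $\lie a_\ze$--constituent of some $\lie a^{\otimes n}\otimes X$. This proves (iii).

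Let $p>0$, and write $\lie z=\lie z(\lie a)$. Part (i) holds because the elements of $\lie z$ are primitive. Each $\xi\in\Xi(\lie a)$ defines a one--dimensional $\mathbf u(\lie z)$--module $\kk_\xi$. By the restricted PBW theorem, $\mathbf u(\widehat{\lie a_\ze})\otimes_{\mathbf u(\lie z)}\kk_\xi$ is nonzero and finite--dimensional. Its constituents $N$ satisfy $\chi_N=\xi$, which gives (ii). If $\chi_N=0$, then $N$ is a restricted module for $\widehat{\lie a_\ze}/\lie z$. This algebra acts faithfully on $\lie a$, so (iii) follows from Proposition \ref{pfacts}.
\end{proof}

\begin{prop}\label{criterion}
An $\lie a$--module $M$ lies in $\cA(\lie a)$ if and only if $\chi_N=0$ for every $\lie a_\ze$--constituent $N$ of $M$.
\end{prop}
\begin{proof}
The modules satisfying the second condition form a closed class, by Lemma \ref{chi}(i). This class contains $\lie a$ by the definition of $\Xi(\lie a)$, so it contains $\cA(\lie a)$. The reverse inclusion follows from Lemmas \ref{chi}(iii) and \ref{even}(ii).
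\end{proof}

\subsection{The group $\Xi(L)$}
A surjection $\pi:\lie b\to\lie a$ of finite--dimensional Lie superalgebras induces a homomorphism $\Xi(\lie a)\to\Xi(\lie b)$ with $\chi_N\mapsto\chi_{\pi^*N}$. For $p=0$ this is because the natural inclusion $\Lambda(\lie a)\to\Lambda(\lie b)$ carries $\Delta(\lie a)$ into $\Delta(\lie b)$. For $p>0$ it is because $\pi$ carries $\lie z(\lie b)$ into $\lie z(\lie a)$. Each of $\Lambda$, $\Delta$ and $\lie z$ is additive for direct products, so
\begin{equation}\label{product}
\Xi(\lie a\times\lie a')=\Xi(\lie a)\oplus\Xi(\lie a').
\end{equation}

\begin{defn}
The group of \textit{spectral characters} of a Lie superalgebra $L$ is
\[ \Xi(L)=\varinjlim\ \Xi(L/I), \]
where $I$ runs over the cofinite ideals of $L$.
\end{defn}

We now compute this group for $L$ of current type over $R$. Below, $\lie m$ runs over the ideals of $R$ with $R/\lie m=\kk$. For $p=0$, let $\Theta(L)$ be the space of linear forms on $L_\ze$ that vanish on $[L_\ze,L_\ze]+J[L_\un,L_\un]$ for some cofinite ideal $J$ of $R$. Put
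\[ \lie s_{\lie m}=(L_\ze/\lie mL_\ze)^\sems,\qquad \Lambda(L)=\Theta(L)\oplus\bigoplus_{\lie m}\Omega(\lie s_{\lie m}). \]

\begin{prop}\label{compute} Let $L$ be of current type over $R$.
\begin{enumerate}
\item[(i)] If $L=[L,L]$, then $\Xi(L)=\bigoplus_{\lie m}\varinjlim_n\Xi(L/\lie m^nL)$.
\item[(ii)] If $p=0$, then $\Xi(L)$ is the quotient of $\Lambda(L)$ by the subgroup generated by the classes $c(N)$ of the $L_\ze$--constituents $N$ of the fibres $L/\lie mL$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) By Lemma \ref{ideals}(i), each cofinite ideal of $L$ contains one of the form $(\lie m_1\cdots\lie m_\ell)^nL$, with the $\lie m_i$ distinct. The corresponding quotient is $\prod_iL/\lie m_i^nL$, and (\ref{product}) applies.

(ii) Let $I$ be cofinite and choose $J$ as in Lemma \ref{ideals}(i). A character of $(L/I)_\ze$ vanishes on $J[L_\un,L_\un]$, so it lies in $\Theta(L)$. Conversely, suppose that $\theta\in\Theta(L)$ vanishes on $J'[L_\un,L_\un]$, with $J'$ cofinite. Then $(J'L_\ze\cap\ker\theta)\oplus J'L_\un$ lies between $[J'L,L]$ and $J'L$. It is therefore a cofinite ideal, and $\theta$ vanishes on its even part.

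The image of $JL$ in $L/I$ is central, and $\sqrt J\,L/JL$ is nilpotent. So each simple quotient of $(L/I)_\ze$ is a quotient of $L_\ze/\sqrt J\,L_\ze=\prod_{\lie m\supseteq J}L_\ze/\lie mL_\ze$, and hence of exactly one $\lie s_{\lie m}$. All simple factors of $\lie s_{\lie m}$ arise in this way, from $I=\lie mL$. Thus $\varinjlim\Lambda(L/I)=\Lambda(L)$.

Finally, an $L_\ze$--constituent of $L/I$ is either trivial or a constituent of $L/JL$. In the second case it is a constituent of some $L/\lie mL$, by Lemma \ref{ideals}(ii). This identifies $\varinjlim\Delta(L/I)$ with the stated subgroup.
\end{proof}

\subsection{Equivariant map superalgebras}\label{ema}
Let $p=0$ and $L=(\lie g\otimes A)^\Gamma$, where $A\ne\kk$ is a finitely generated domain with maximal spectrum $X$. We assume that $\Gamma$ acts faithfully on $A$. This loses nothing, since $\lie g$ can be replaced by its invariants under the kernel of that action.

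For $x\in X$, let $\Gamma_x$ be the stabilizer, let $\lie g^x=\lie g^{\Gamma_x}$, and let $\ev_x:L\to\lie g^x$ be evaluation. Let $\Delta_x\subseteq\Lambda(\lie g^x)$ be generated by the classes of the $\lie g^x_\ze$--constituents of the whole of $\lie g$. Let $\Theta_{\ev}\subseteq\Theta(L)$ be the span of the forms $\theta\circ\ev_x$, where $x\in X$ and $\theta$ is a character of $\lie g^x_\ze$.

\begin{prop}\label{emaprop}
With $x$ running over representatives of the $\Gamma$--orbits in $X$,
\[ \Xi(L)\cong\Theta(L)/\Theta_{\ev}\ \oplus\ \bigoplus_x\Lambda(\lie g^x)/\Delta_x. \]
\end{prop}
\begin{proof}
The maximal ideals of $R=A^\Gamma$ correspond to the orbits. Fix $x$, with maximal ideal $\lie n_x\subset A$. Put $\lie m=\lie n_x\cap R$, let $\lie n=\sqrt{\lie mA}$ be the ideal of the orbit of $x$, and set $L^{(i)}=(\lie g\otimes\lie n^i)^\Gamma$. Exactness of invariants and the Chinese remainder theorem give
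\begin{equation}\label{layers}
L^{(i)}/L^{(i+1)}\cong(\lie g\otimes\lie n_x^i/\lie n_x^{i+1})^{\Gamma_x}.
\end{equation}
In particular $L/L^{(1)}=\lie g^x$, and $L$ acts on (\ref{layers}) through $\ev_x$.

Averaging over $\Gamma$ shows that $\lie m^jL=(\lie g\otimes\lie m^jA)^\Gamma$. So there is an $e$ with $L^{(ej)}\subseteq\lie m^jL\subseteq L^{(j)}$ for all $j$. Thus $L^{(1)}/\lie mL$ is nilpotent, and $\lie s_{\lie m}=(\lie g^x_\ze)^\sems$. By Lemma \ref{ideals}(ii), it also follows that the $L_\ze$--constituents of $L/\lie mL$ are exactly those of the modules (\ref{layers}) for $i\ge0$.

Each simple $\Gamma_x$--module $\rho$ occurs in the fraction field of $A$, by the normal basis theorem. Clearing an invariant denominator shows that $\rho$ occurs in $A$. By Krull's intersection theorem it then occurs in some $\lie n_x^i/\lie n_x^{i+1}$. Hence the constituents of the modules (\ref{layers}) are those of all the modules $(\lie g\otimes\rho)^{\Gamma_x}$. Since $\lie g\cong\bigoplus_\rho\rho^*\otimes(\lie g\otimes\rho)^{\Gamma_x}$ as a $\lie g^x$--module, these are the constituents of $\lie g$.

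Evaluation at finitely many points in distinct orbits is surjective, so $\Theta_{\ev}=\bigoplus_x((\lie g^x_\ze)^\ab)^*$. Choosing a complement $\Theta'$ to $\Theta_{\ev}$ gives $\Lambda(L)=\Theta'\oplus\bigoplus_x\Lambda(\lie g^x)$. Now apply Proposition \ref{compute}(ii).
\end{proof}

If $\lie g$ is a semisimple Lie algebra, then $\lie g^x$ is reductive. In that case $\Lambda(\lie g^x)/\Delta_x$ is the group of integral weights of $\lie g^x$ (with arbitrary values on its centre), modulo the $\Z$--span of the weights of $\lie g$.

\subsection{Twisted loop superalgebras}\label{loop}
Let $p$ be arbitrary. Let $\lie g=[\lie g,\lie g]$ be finite--dimensional, and let $\sigma$ be an automorphism with $\sigma^r=1$, where $r$ is invertible in $\kk$. Fix a primitive $r$th root of unity $\zeta$. The twisted loop superalgebra $L^\sigma(\lie g)$ consists of the fixed points of $x\otimes t^j\mapsto\zeta^j\sigma(x)\otimes t^j$ on $\lie g\otimes\kk[t^{\pm1}]$. It is of current type over $\kk[t^{\pm r}]$. Put
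\[ \Xi_\loc(\lie g)=\varinjlim_n\ \Xi\big(\lie g\otimes\kk[s]/(s^n)\big). \]

For a finite--dimensional space $E$, let $E[s]^\vee$ be the space of linear forms on $E\otimes\kk[s]$ that vanish on $E\otimes s^n\kk[s]$ for some $n$. When $p>0$, we call $\lie g$ \textit{restricted} if $\lie g_\ze$ is a restricted Lie algebra and $\lie g_\un$ is a restricted $\lie g_\ze$--module.

\begin{prop}\label{loopprop}
A choice of coset representatives identifies $\Xi(L^\sigma(\lie g))$ with the group of finitely supported functions $\kk^\times/\langle\zeta\rangle\to\Xi_\loc(\lie g)$. Moreover:
\begin{enumerate}
\item[(i)] If $p=0$, then $\Xi_\loc(\lie g)\cong\Xi(\lie g)\oplus\bigoplus_{n\ge1}(\lie g_\ze^\ab)^*$.
\item[(ii)] Let $p>0$, let $\lie g$ be restricted, and let $\lie c$ be the even part of its centre. Then $\Xi_\loc(\lie g)$ is the group of pairs $(\psi,\nu)\in\lie g_\ze[s]^\vee\times\lie c[s]^\vee$ such that
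\[ \nu(z)^p-\nu(z^{[p]})=\psi(z)^p\quad\text{for all }z\in\lie c\otimes\kk[s]. \]
Here $\psi$ records the $p$--character and $\nu$ the character of the centre.
\end{enumerate}
\end{prop}
\begin{proof}
Write $L=L^\sigma(\lie g)$ and $\lie m=(t^r-a^r)$ with $a\in\kk^\times$. The cyclic group permutes the points $\zeta^\epsilon a$ simply transitively, so $L/\lie m^nL\cong\lie g\otimes\kk[s]/(s^n)$ with $s=t-a$. In particular all fibres of the finitely generated module $L/[L,L]$ vanish. Hence $L=[L,L]$, and Proposition \ref{compute}(i) gives the first assertion.

Let $\lie a=\lie g\otimes\kk[s]/(s^n)$. If $p=0$, then $\lie a_\ze^\ab=\lie g_\ze^\ab\otimes\kk[s]/(s^n)$ and $\lie a_\ze^\sems=\lie g_\ze^\sems$. The constituents of $\lie a$ are those of $\lie g$, so $\Delta(\lie a)=\Delta(\lie g)$. This proves (i).

In case (ii), $\lie a$ is restricted, with $(x\otimes f)^{[p]}=x^{[p]}\otimes f^p$. Let $\{x_i\}$ be a basis of $\lie a_\ze$. The elements $(x_i^p-x_i^{[p]})^{p^j}$, $j\geq0$, form a basis of a complement $\lie o$ to $\lie a_\ze$ in $\widehat{\lie a_\ze}$, and they act trivially on $\lie a$. Thus
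\[ \lie z(\lie a)=\big(\lie c\otimes\kk[s]/(s^n)\big)\oplus\lie o. \]
The linear forms $\xi$ on $\lie o$ that respect $p$th powers correspond to the forms $\psi\in\lie a_\ze^*$, by $\xi(x^p-x^{[p]})=\psi(x)^p$. Extend $\xi$ by a form $\nu$ on the first summand. For $z$ in that summand, the condition $\xi(z^p)=\xi(z)^p$ reads $\nu(z^{[p]})+\psi(z)^p=\nu(z)^p$. Passing to the limit gives (ii).
\end{proof}

For $p=0$ and a simple Lie algebra $\lie g$, we get $\Xi_\loc(\lie g)=\Xi(\lie g)=P/Q$. The table below covers the other finite--dimensional simple Lie superalgebras. Its middle columns are read off from the $\lie g_\ze$--module structure of $\lie g$ given in \cite{Kac}. The symbol $v$ is the class of the vector representation of the orthogonal algebra. A summand $\kk$ of $\Lambda(\lie g)$ is the space $(\lie g_\ze^\ab)^*$, suitably scaled.

\begin{center}
\renewcommand{\arraystretch}{1.2}
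\begin{tabular}{l|l|c|l}
$\lie g$ & $\Lambda(\lie g)$ & generator of $\Delta(\lie g)$ & $\Xi(\lie g)$\\ \hline
$\lie{sl}(m|n)$, $m>n\ge1$ & $\kk\oplus\Z_m\oplus\Z_n$ & $(1,1,-1)$ & $\Lambda(\lie g)/\Z(1,1,-1)$\\
$\lie{psl}(n|n)$, $n\ge2$ & $\Z_n\oplus\Z_n$ & $(1,-1)$ & $\Z_n$\\
$\lie{osp}(1|2n)$, $G(3)$ & $\Z_2$ & $1$ & $0$\\
$\lie{osp}(2|2n)$ & $\kk\oplus\Z_2$ & $(1,1)$ & $\kk/2\Z$\\
$\lie{osp}(m|2n)$, $m\ge3$ & $\Omega(\lie{so}_m)\oplus\Z_2$ & $(v,1)$ & $\Omega(\lie{so}_m)$\\
$D(2,1;\alpha)$ & $\Z_2\oplus\Z_2\oplus\Z_2$ & $(1,1,1)$ & $\Z_2\oplus\Z_2$\\
$F(4)$ & $\Z_2\oplus\Z_2$ & $(1,1)$ & $\Z_2$\\
$\lie{spe}(n)$, $n\ge3$ & $\Z_n$ & $2$ & $\Z_{\gcd(n,2)}$\\
$\lie{psq}(n)$, $n\ge3$ & $\Z_n$ & $0$ & $\Z_n$\\
$W(n)$, $n\ge3$ & $\kk\oplus\Z_n$ & $(1,1)$ & $\kk/n\Z$\\
$S(n)$, $\widetilde S(n)$, $n\ge4$ & $\Z_n$ & $1$ & $0$\\
$H(n)$, $n\ge5$ & $\Omega(\lie{so}_n)$ & $v$ & $\Z_2$
\end{tabular}
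\end{center}

\section{Block decomposition of the category $\cF(L)$}

\subsection{Linkage and blocks}
Let $L$ be any Lie superalgebra.

\begin{defn}
\textit{Linkage} is the smallest equivalence relation $\sim$ on simple modules such that $V\sim\Pi V$, and $V\sim W$ whenever $V$ and $W$ are constituents of one indecomposable module. A \textit{block} of $\cF(L)$ is the full subcategory of modules whose constituents lie in a given linkage class.
\end{defn}

Thus our blocks are stable under $\Pi$ by convention. For a Lie algebra they correspond to the usual blocks of ungraded modules, as in \cite{CM,Se}. Each module is uniquely the direct sum of its components in the various blocks, and there are no nonzero maps between different blocks (see \cite[Proposition 1.1]{EM}).

\subsection{The blocks of the category $\cF(L)$}

\begin{defn}
Let $M\in\cF(L)$, and let $I$ be a cofinite ideal annihilating $M$. We say that $M$ \textit{has spectral character} $\chi\in\Xi(L)$ if $\chi_N\in\Xi(L/I)$ maps to $\chi$ for every $L_\ze$--constituent $N$ of $M$. This does not depend on $I$. The modules with spectral character $\chi$ form a full subcategory $\cF_\chi(L)$.
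\end{defn}

By Lemma \ref{chi}(i), $\cF_\chi(L)\otimes\cF_{\chi'}(L)\subseteq\cF_{\chi+\chi'}(L)$. We can now state our main result.

\begin{thm}\label{main}
Let $L$ be a Lie superalgebra of current type over an algebraically closed field of any characteristic. Then
\[ \cF(L)=\bigoplus_{\chi\in\Xi(L)}\cF_\chi(L), \]
and $\chi\mapsto\cF_\chi(L)$ is a bijection from $\Xi(L)$ onto the set of blocks of $\cF(L)$.
\end{thm}

Together with Propositions \ref{emaprop} and \ref{loopprop}, this has the following consequences.

\begin{cor}\label{applications}\mbox{}
\begin{enumerate}
\item[(i)] In the setting of Section \ref{ema}, the blocks of $(\lie g\otimes A)^\Gamma$ are parametrized by
\[ \Theta(L)/\Theta_{\ev}\ \oplus\bigoplus_{x\in X/\Gamma}\Lambda(\lie g^x)/\Delta_x. \]
\item[(ii)] In the setting of Section \ref{loop}, the blocks of $L^\sigma(\lie g)$ are parametrized by the finitely supported functions $\kk^\times/\langle\zeta\rangle\to\Xi_\loc(\lie g)$.
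\item[(iii)] Suppose in (ii) that $p>0$ and that $\lie g$ is restricted with zero centre. Then two simple $L^\sigma(\lie g)$--modules are linked if and only if they have the same $p$--character.
\end{enumerate}
\end{cor}

The main theorem of \cite{Se} is the case of (ii) in which $\kk=\mathbb C$, $\lie g$ is a simple Lie algebra and $\sigma$ is a diagram automorphism.

For Lie algebras in characteristic zero, the hypothesis of Theorem \ref{main} can be dropped once a second invariant is added. Let $K$ be an ideal such that $L/K$ is finite--dimensional and simple. Call $K$ \textit{isolated} if $K/I$ has a complementary ideal in $L/I$ for every cofinite ideal $I\subseteq K$. Given a simple module $V$, write it as $\kk_\theta\otimes V(\lambda)$ over $L/(K\cap\Ann V)$, and let $\lambda_K(V)$ be the component of $\lambda$ on the simple factor $L/K$.

\begin{thm}\label{second}
Let $p=0$ and let $L$ be any Lie algebra. Two simple modules $V,W\in\cF(L)$ are linked if and only if they have the same spectral character and $\lambda_K(V)=\lambda_K(W)$ for every isolated $K$.
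\end{thm}

\begin{rem}\mbox{}
\begin{enumerate}
\item The condition on finite--dimensional submodules in Definition \ref{current} cannot be omitted from Theorem \ref{main}. For $p=0$, $R=\kk$ and $L=\lie{sl}_2$, there are infinitely many blocks, while $\Xi(L)=\Z_2$.
\item An analogue of Theorem \ref{second} for superalgebras, or for $p>0$, would include the block theory of all finite--dimensional algebras of those kinds. We do not obtain one.
\item For $p>0$ our results concern modules for the Lie algebra itself. The hyper loop algebras of \cite{JM} have a different module category.
\end{enumerate}
\end{rem}

Theorem \ref{main} is equivalent to the following pair of statements.

\begin{prop}\label{firstprop}
If $L$ is of current type, then simple modules with the same spectral character are linked.
\end{prop}

\begin{prop}\label{secondprop}
For any Lie superalgebra $L$, each indecomposable object of $\cF(L)$ lies in some $\cF_\chi(L)$, and every $\cF_\chi(L)$ is nonzero.
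\end{prop}

\subsection{Proof of Proposition \ref{firstprop}}
In the first two lemmas, $L$ is any Lie superalgebra. Let $\cT(L)$ be the class of modules $E\in\cF(L)$ such that, for every simple $V$, the module $E\otimes V$ lies in the block of $V$.

\begin{lem}\label{closed}
The class $\cT(L)$ is closed. In particular, if a finite--dimensional quotient $\lie a$ of $L$ lies in $\cT(L)$, then $\cA(\lie a)\subseteq\cT(L)$.
\end{lem}
\begin{proof}
Tensoring is exact, so $\cT(L)$ is stable under subquotients and extensions. It contains $\kk$ and is stable under $\Pi$. If $E\in\cT(L)$, then $E\otimes-$ maps each block into itself; this gives stability under tensor products.

Let $E\in\cT(L)$, let $V$ be simple, and let $M$ be a nonzero block component of $E^*\otimes V$. Then
\[ \Hom_L(E\otimes M,V)\cong\Hom_L(M,E^*\otimes V)\ne0. \]
As $E\otimes M$ lies in the block of $M$, so does $V$. Hence $E^*\in\cT(L)$.
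\end{proof}

The next lemma supplies the links. It takes the place of the modules $V(\lambda,\mu,a)$ of \cite{CM,Se}. For $V=\kk$ it says that abelian chief factors lie in the principal block; compare \cite[Proposition 5.4]{FSW} and \cite[Theorems 2.1 and 2.2]{Ba}. A case with $L$ supersoluble and $S$ complemented appears in \cite[Lemma 4.15]{Ba}. The lemma is also analogous to the classical fact that the block idempotents of a finite group are supported on the centralizer of any normal $p$--subgroup.

\begin{lem}\label{machine}
Let $I'\subseteq I$ be cofinite ideals of $L$ such that $[I,I]\subseteq I'$ and $S=I/I'$ is a simple $L$--module. Let $V$ be a simple module on which $I$ acts by scalars. Then $S\otimes V$ lies in the block of $V$.
\end{lem}
\begin{proof}
If $L$ acts trivially on $S$, then $S\otimes V$ is $V$ or $\Pi V$. Assume that it acts nontrivially. Then $S$ is a proper abelian ideal of $\lie b=L/I'$. Consider the $L$--submodule
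\[ Y=\{\varphi\in\End(\lie b):\varphi(S)=0,\ \varphi(\lie b)\subseteq S\} \]
of $\End(\lie b)$, and choose an even linear projection $\pi\in\End(\lie b)$ with kernel $S$. For $x\in L$, the operator $x.\pi=[\ad x,\pi]$ vanishes on $S$ and induces zero on $\lie b/S$, so it lies in $Y$. Hence $Z=\kk\pi\oplus Y$ is a submodule, and $Z/Y\cong\kk$.

Let $x\in I$. Then $\ad x\in Y$, and the composite of any two elements of $Y$ is zero. Also $\ad x\circ\pi=\ad x$ and $\pi\circ\ad x=0$. Therefore
\begin{equation}\label{action}
x.Y=0,\qquad x.\pi=\ad x\qquad(x\in I).
\end{equation}
The submodule $E=\ad I$ of $Y$ is a quotient of $S$. It is nonzero because $L$ acts nontrivially on $S$, so $E\cong S$.

Let $\theta(x)$ be the scalar by which $x\in I$ acts on $V$; it is zero for odd $x$. On $Z\otimes V$ we have
\begin{equation}\label{shift}
(x-\theta(x))(\varphi\otimes v)=(x.\varphi)\otimes v\qquad(x\in I).
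\end{equation}
Write $Z\otimes V=M\oplus M'$, where $M$ is the component in the block of $V$ and $M'$ is the sum of the other components. The map $Z\otimes V\to(Z/Y)\otimes V\cong V$ vanishes on $M'$, so $M'\subseteq Y\otimes V$. By (\ref{action}) and (\ref{shift}), the operators $x-\theta(x)$ annihilate $M'$, and
\[ E\otimes V=\sum_{x\in I}(x-\theta(x))(Z\otimes V)=\sum_{x\in I}(x-\theta(x))M\subseteq M.\qedhere \]
\end{proof}

\begin{cor}\label{adjoint}
If $L$ is of current type, then every finite--dimensional quotient of $L$ lies in $\cT(L)$.
\end{cor}
\begin{proof}
Let $I_0$ be a cofinite ideal, let $S$ be a constituent of $L/I_0$, and let $V$ be simple. We must show that $S\otimes V$ lies in the block of $V$. By Lemma \ref{ideals}(i), there is a cofinite ideal $J$ of $R$ with $[JL,L]\subseteq I_0\cap\Ann V$.

The homogeneous elements of $JL$ supercommute with $L$ on $V$. The even ones act by scalars, by Schur's lemma. If $z\in JL$ is odd, then $z^2=\frac12[z,z]$ acts by zero. The kernel of $z$ is then a nonzero submodule of $V$, so $z$ acts by zero. Thus $JL$ acts on $V$ by scalars.

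The image of $JL$ in $L/I_0$ is central. So either $L$ acts trivially on $S$, and there is nothing to prove, or $S$ is a constituent of $L/JL$. In the second case, Lemma \ref{ideals}(iii) gives $S\cong I/I'$ with $I\subseteq JL$ and $[I,I]\subseteq I'$, and Lemma \ref{machine} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{firstprop}]
Let $V,W\in\cF_\chi(L)$ be simple. They have finitely many $L_\ze$--constituents. Hence they are modules for some finite--dimensional quotient $\lie a$ of $L$ such that all these constituents have the same class in $\Xi(\lie a)$. By Lemma \ref{chi}(i) and Proposition \ref{criterion}, $W\otimes V^*\in\cA(\lie a)$. By Corollary \ref{adjoint} and Lemma \ref{closed}, $W\otimes V^*\in\cT(L)$. So $(W\otimes V^*)\otimes V$ lies in the block of $V$. It has $W$ as a quotient, and therefore $V\sim W$.
\end{proof}

\subsection{Proof of Proposition \ref{secondprop}}
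Let $M$ be indecomposable, and put $\lie a=L/\Ann M$. If $N$ and $N'$ are $\lie a_\ze$--constituents of $M$, then $N\otimes N'^*$ is an $\lie a_\ze$--subquotient of $M\otimes M^*$. This last module lies in $\cA(\lie a)$ by Lemma \ref{endo}. Proposition \ref{criterion} and Lemma \ref{chi}(i) now give $\chi_N-\chi_{N'}=0$. So $M$ has a spectral character.

Let $\chi\in\Xi(L)$. By Lemma \ref{chi}(ii), it is the image of $\chi_N$ for some finite--dimensional quotient $\lie a$ of $L$ and some simple $\lie a_\ze$--module $N$. Since $N$ embeds in $\Ind N$, it is an $\lie a_\ze$--constituent of an indecomposable summand of $\Ind N$. That summand is a nonzero object of $\cF_\chi(L)$. This proves Proposition \ref{secondprop}, and with it Theorem \ref{main}. \qed

\subsection{Proof of Theorem \ref{second}}
Here $p=0$ and $L$ is a Lie algebra. The following lemma replaces Corollary \ref{adjoint}.

\begin{lem}\label{radical}\mbox{}
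\begin{enumerate}
\item[(i)] For each finite--dimensional quotient $\lie a$ of $L$, we have $\rad\lie a\in\cT(L)$.
\item[(ii)] If $L/K$ is finite--dimensional and simple, and $K$ is not isolated, then $L/K\in\cT(L)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $S$ be a constituent of $\rad\lie a$, and let $V$ be simple. Choose a finite--dimensional quotient $\lie b$ of $L$ that maps onto $\lie a$ and acts on $V$. Since $\rad\lie b$ maps onto $\rad\lie a$, we have $S\cong I/I'$ for cofinite ideals $I'\subseteq I$ contained in the preimage of $\rad\lie b$, with $I/I'$ solvable. As a solvable minimal ideal of $L/I'$, it is abelian. By Proposition \ref{zerofacts}(i), $I$ acts on $V$ by scalars. So Lemma \ref{machine} applies.

(ii) Choose a cofinite ideal $I\subseteq K$ such that $K/I$ has no complementary ideal in $\lie a=L/I$. Fix a Levi subalgebra of $\lie a$, and let $\lie s$ be its simple factor that maps isomorphically onto $L/K$. If $\lie s$ centralized $\rad\lie a$, it would be an ideal complementary to $K/I$. By Weyl's theorem, $\lie s$ therefore acts nontrivially on some constituent $S=\kk_\theta\otimes V(\lambda)$ of $\rad\lie a$. The action of $\lie a^\sems$ on $V(\lambda)$ then embeds the $L$--module $L/K$ in $\End V(\lambda)\cong S\otimes S^*$. This module lies in $\cT(L)$ by (i) and Lemma \ref{closed}.
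\end{proof}

Suppose first that $V$ and $W$ are constituents of an indecomposable module $M$. Their spectral characters agree by Proposition \ref{secondprop}. Let $K$ be isolated and put $I=K\cap\Ann M$. Then $L/I=\lie s\times K/I$ with $\lie s\cong L/K$. The $\lie s$--isotypic components of $M$ are $L$--submodules, so there is only one. Hence $\lambda_K(V)=\lambda_K(W)$. This shows that the conditions of the theorem are necessary.

Conversely, suppose that $V$ and $W$ satisfy them. Choose a finite--dimensional quotient $\lie a=L/I$ that acts on $V$ and $W$ and for which $\chi_V=\chi_W$ in $\Xi(\lie a)$. Each isolated $K\supseteq I$ gives a simple ideal of $\lie a$ complementary to $K/I$. Let $\lie s$ be the sum of these ideals. It is a semisimple ideal, so $\lie a=\lie s\times\lie b$ for some ideal $\lie b$. Each constituent of $\lie b$ is either a constituent of $\rad\lie b$ or a simple quotient $L/K$ with $K$ not isolated. By Lemmas \ref{radical} and \ref{closed}, $\cA(\lie b)\subseteq\cT(L)$.

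The condition on the weights $\lambda_K$ gives $V\cong U\otimes V'$ and $W\cong U\otimes W'$, for one simple $\lie s$--module $U$ and simple $\lie b$--modules $V'$ and $W'$. By (\ref{product}), $\chi_{V'}=\chi_{W'}$ in $\Xi(\lie b)$. Proposition \ref{criterion} then shows that $W'\otimes V'^*\in\cA(\lie b)\subseteq\cT(L)$. Since $W$ is a quotient of $(W'\otimes V'^*)\otimes V$, we conclude that $V\sim W$. \qed

\begin{thebibliography}{CaM2}

\bibitem[AL]{AL} J. Auger and M. Lau, \textit{Extensions of modules for twisted current algebras}, arXiv:1704.03984.

\bibitem[Ba]{Ba} D. W. Barnes, \textit{Blocks of representations of Lie algebras}, arXiv:1405.4600.

\bibitem[Bo]{Bour} N. Bourbaki, \textit{Lie groups and Lie algebras, Chapters 1--3}, Springer, 1989.

\bibitem[CaM1]{CaM1} L. Calixto and T. Macedo, \textit{Irreducible modules for equivariant map superalgebras and their extensions}, arXiv:1604.01622.

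\bibitem[CaM2]{CaM2} L. Calixto and T. Macedo, \textit{Finite-dimensional representations of map superalgebras}, arXiv:2105.06994.

\bibitem[CT]{CT} M. Chaffe and L. Topley, \textit{Modular representations of truncated current Lie algebras}, arXiv:2311.08208.

\bibitem[CM]{CM} V. Chari and A. Moura, \textit{Spectral characters of finite-dimensional representations of affine algebras}, J. Algebra \textbf{279} (2004), 820--839.

\bibitem[EM]{EM} P. Etingof and A. Moura, \textit{Elliptic central characters and blocks of finite dimensional representations of quantum affine algebras}, Represent. Theory \textbf{7} (2003), 346--373.

\bibitem[FSW]{FSW} J. Feldvoss, S. Siciliano and T. Weigel, \textit{Split abelian chief factors and first degree cohomology for Lie algebras}, arXiv:1206.3669.

\bibitem[GN]{GN} S. Gelaki and D. Nikshych, \textit{Nilpotent fusion categories}, Adv. Math. \textbf{217} (2008), 1053--1071.

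\bibitem[JM]{JM} D. Jakeli\'c and A. Moura, \textit{Finite-dimensional representations of hyper loop algebras}, Pacific J. Math. \textbf{233} (2007), 371--402.

\bibitem[Ka]{Kac} V. G. Kac, \textit{Lie superalgebras}, Adv. Math. \textbf{26} (1977), 8--96.

\bibitem[Kl]{Kl} A. Kleshchev, \textit{Linear and projective representations of symmetric groups}, Cambridge University Press, 2005.

\bibitem[Ko]{Ko} R. Kodera, \textit{Extensions between finite-dimensional simple modules over a generalized current Lie algebra}, Transform. Groups \textbf{15} (2010), 371--388.

\bibitem[Mo]{Mo} S. Montgomery, \textit{Hopf algebras and their actions on rings}, CBMS Regional Conference Series 82, Amer. Math. Soc., 1993.

\bibitem[NS]{NS} E. Neher and A. Savage, \textit{Extensions and block decompositions for finite-dimensional representations of equivariant map algebras}, Transform. Groups \textbf{20} (2015), 183--228.

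\bibitem[PQ]{PQ} D. S. Passman and D. Quinn, \textit{Burnside's theorem for Hopf algebras}, Proc. Amer. Math. Soc. \textbf{123} (1995), 327--333.

\bibitem[Se]{Se} P. Senesi, \textit{The block decomposition of finite-dimensional representations of twisted loop algebras}, Pacific J. Math. \textbf{244} (2010), 335--357.

\bibitem[SF]{SF} H. Strade and R. Farnsteiner, \textit{Modular Lie algebras and their representations}, Marcel Dekker, 1988.

\end{thebibliography}

\end{document}
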